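\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\title{Wolff potential estimates for Hessian equations\\ on Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $k$-convex functions on the Heisenberg group $\Hn$ in the range $2\le k\le n$, where they may be unbounded, and prove a decay estimate for their mean oscillation in terms of the $k$-Hessian measure. From it we derive upper and lower pointwise bounds by the Wolff potential of this measure. This carries Labutin's theorem over to Heisenberg groups, although the homogeneous Dirichlet problem used in the Euclidean proofs is overdetermined there. As an application, we characterise the H\"older continuous $k$-convex functions and find the largest possible dimension of a polar set.
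\end{abstract}

\section{Introduction and statement of main results}

In this paper we estimate solutions of Hessian equations on Heisenberg groups pointwise by Wolff potentials. We then use these estimates to study the continuity and the singularities of $k$-convex functions.

By the Riesz decomposition theorem, a negative subharmonic function is locally minus the Newtonian potential of its Laplacian, up to a harmonic term. Kilpel\"ainen and Mal\'y \cite{KM} found the substitute for the $p$-Laplacian, in which the Newtonian potential is replaced by a Wolff potential. There is also a fully nonlinear version. Let $\sigma_k(M)$ be the sum of the principal $k\times k$ minors of a square matrix $M$. A smooth function $v$ on $\R^m$ is $k$-convex if $\sigma_l(D^2v)\ge0$ for $l\le k$. Trudinger and Wang \cite{TW1,TW2} extended $\sigma_k(D^2v)$, as a measure $\mu$, to nonsmooth $k$-convex functions. For $k\le m/2$ and $v\le 0$, Labutin \cite{L} proved that $-v(x)$ is controlled from both sides by
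$$\int_0^R\Big(\frac{\mu(B(x,r))}{r^{m-2k}}\Big)^{1/k}\frac{dr}r,$$
up to the term $\inf_{B(x,R)}(-v)$. See \cite{TW3} for another proof. This estimate underlies the potential theory of Hessian operators and the theory of Hessian equations of Lane--Emden type \cite{PV}.

Parts of this theory are available in the subelliptic setting. The Kilpel\"ainen--Mal\'y estimate was proved for quasilinear operators built from H\"ormander vector fields in \cite{TW3}. Convex functions on the Heisenberg group $\Hn$ were introduced in \cite{DGN,LMS}. The horizontal Hessian of a function $u$ on $\Hn$ has the form $S+(Tu)J$, where $S$ is symmetric, $T$ is the vertical vector field and $J$ is the standard symplectic matrix. The natural Hessian operator is then
\begin{equation}\label{Fk}
F_k[u]=\frac{d}{d\lambda}\Big|_{\lambda=1}\lambda\,\sigma_k\big(S+\lambda (Tu)J\big).
\end{equation}
For $k=2n$ this operator was found by Guti\'errez and Montanari \cite{GM} when $n=1$, and by Garofalo and Tournier \cite{GT} when $n=2$. The case $k=2$ was studied by Trudinger \cite{T2}. Trudinger and Zhang \cite{TZ} treated all $n$ and $k$. They associated a Hessian measure $\mu_k[u]$ with each continuous $k$-convex function and proved its weak continuity under locally uniform convergence.

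These results lead to the following question. Let $Q=2n+2$ be the homogeneous dimension of $\Hn$, and put
$$W_k^\mu(g,R)=\int_0^R\Big(\frac{\mu(B(g,r))}{r^{Q-2k}}\Big)^{1/k}\frac{dr}r .$$
If $u\le0$ is $k$-convex and $\mu=\mu_k[u]$, is it true that
\begin{equation}\label{Question}
-u(g)\approx W_k^\mu(g,R)+\inf_{B(g,R)}(-u)\,?
\end{equation}
For $k=1$ this is linear potential theory \cite{BLU}. For $k>n$, a $k$-convex function is $p$-subharmonic for some $p>Q$, so it is continuous and the upper bound holds without the potential. The question therefore concerns the range $2\le k\le n$, where we know of no earlier result. We show that the answer is yes throughout this range.

The Euclidean proofs compare $u$ with solutions of Dirichlet problems in which the measure is removed from suitable annuli. This cannot be done on $\Hn$. For example, $F_2[u]=\sigma_2(S)+3n(Tu)^2$, so a $2$-convex solution of $F_2[u]=0$ does not depend on the vertical variable, and its boundary values cannot be prescribed. We instead use this rigidity to prove that solutions of the homogeneous equation are regular, and we transfer their regularity to general functions by dilation and compactness. For odd $k$ the homogeneous equation does not force $Tu=0$, as the vertical coordinate $u=t$ shows. This case needs a separate argument on vertical planes.

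We have two main results. The first is a decay estimate for the mean oscillation
$$\omega_u(g,r)=\frac1{|B(g,r)|}\int_{B(g,r)}|u-u_{B(g,r)}|,$$
where $u_B$ is the mean of $u$ over $B$. Our $k$-convex functions need not be continuous; see Definitions \ref{def convex} and \ref{def measure}.

\begin{theorem}\label{thm0}
Let $2\le k\le n$ and $0<\alpha<1$. There are $\theta\in(0,1/2]$ and $C>0$, depending only on $n,k,\alpha$, such that every integrable $k$-convex function $u$ on a ball $B(g,r)\subset\Hn$ satisfies
$$\omega_u(g,\theta r)\le\theta^\alpha\omega_u(g,r)+C\Big(\frac{\mu_k[u](B(g,r))}{r^{Q-2k}}\Big)^{1/k}.$$
\end{theorem}

The second, obtained by summing over scales, answers \eqref{Question}.

\begin{theorem}\label{thm1}
Let $2\le k\le n$, let $u\le0$ be $k$-convex on $B(g,4R)\subset\Hn$, and let $\mu=\mu_k[u]$. Then
$$C^{-1}W_k^\mu(g,R)\le-u(g)\le C\,W_k^\mu(g,R)+C\inf_{B(g,R)}(-u),$$
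where $C$ depends only on $n$ and $k$.
\end{theorem}

These estimates have the following application, in which H\"older continuity and Hausdorff dimension refer to the Carnot--Carath\'eodory metric.

\begin{theorem}\label{thm2}
Let $2\le k\le n$ and let $u$ be $k$-convex on an open subset of $\Hn$.
\begin{enumerate}
\item[(i)] For $0<\alpha<1$, the function $u$ is locally $\alpha$-H\"older continuous if and only if $\mu_k[u](B(g,r))=O(r^{Q-2k+k\alpha})$ as $r\to0$, locally uniformly in $g$.
\item[(ii)] The set $\{u=-\infty\}$ has Hausdorff dimension at most $Q-2k$, and this value is attained by some $u$.
\end{enumerate}
\end{theorem}

Two of our methods come from earlier work. Potential estimates were derived from oscillation decay by Duzaar and Mingione \cite{DM}, and Kuusi and Mingione \cite{KuM} obtained such decay by compactness for the $p$-Laplace system. Our integral estimates adapt those of Trudinger and Wang \cite{TW2}.

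The plan of the paper is the following. Section 2 collects background on Heisenberg groups and symmetric functions. Section 3 contains the divergence structure of $F_k$ and the integral estimates needed for compactness. In Section 4 we study the homogeneous equation and prove Theorem \ref{thm0}. Theorem \ref{thm1} is proved in Section 5, and Theorem \ref{thm2} in Section 6.

\section{Preliminaries on Heisenberg groups $\Hn$ and on $k$-convex functions}

Put $m=2n$, and let $J$ be the standard symplectic $m\times m$ matrix, so that $J^T=-J=J^{-1}$. The group $\Hn$ is $\R^m\times\R$ with the product
$$(z,t)\circ(z',t')=(z+z',\,t+t'+\langle z,Jz'\rangle)$$
and the dilations $(z,t)\mapsto(rz,r^2t)$. The left-invariant vector fields
$$X_j=\partial_{z_j}+\sum_iz_iJ_{ij}\,\partial_t,\qquad T=\partial_t$$
satisfy $[X_i,X_j]=2J_{ij}T$ and $[X_i,T]=0$. We write $\nabla u=(X_1u,\dots,X_mu)$, $\Delta=\sum_iX_i^2$ and
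$$\nabla^2u=(X_iX_ju)_{i,j}=S+\tau J,\qquad S=S^T,\quad \tau=Tu .$$
The open Carnot--Carath\'eodory ball $B(g,r)$ has Lebesgue measure $cr^Q$. We write $B_r$ for the ball centred at the identity. The Sobolev inequality
\begin{equation}\label{sobolev}
\|\psi\|_{L^{Q/(Q-1)}}\le C\|\nabla\psi\|_{L^1}
\end{equation}
holds for compactly supported $\psi$, also when $\nabla\psi$ is a measure. Sets that are bounded in the horizontal space $W^{1,1}_{loc}$ are precompact in $L^1_{loc}$. See \cite{GN} for both facts.

We use some standard properties of $\Delta$-subharmonic functions \cite{BLU,TW3}. A locally integrable function with $\Delta u\ge0$ has a unique subharmonic representative. This representative is upper semicontinuous and is the limit of its weighted means at every point. It satisfies $\sup_Ku\le C_{K,\Omega}\|u\|_{L^1(\Omega)}$ for compact $K\subset\Omega$. If $u\le0$ on $B(g,2r)$, the weak Harnack inequality states that
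\begin{equation}\label{harnack}
\frac1{|B(g,r)|}\int_{B(g,r)}|u|\le C\inf_{B(g,r)}|u| .
\end{equation}

Next we turn to matrices. Set $\sigma_0=1$, and define $E_l(M)$ by expanding the adjugate:
$$\det(sI+M)=\sum_{l=0}^ms^{m-l}\sigma_l(M),\qquad \operatorname{adj}(sI+M)=\sum_{l=1}^ms^{m-l}E_l(M).$$
We identify a matrix $E$ with the bilinear form $E(\xi,\xi')=\langle\xi,E\xi'\rangle$. For a unit vector $\xi$, let $M|\xi$ be the compression of $M$ to $\xi^\perp$. Then $E_1=I$ and
\begin{equation}\label{newton}
\begin{gathered}
\frac d{ds}\Big|_{s=0}\sigma_l(M+sN)=\tr(E_l(M)N),\qquad E_l(M)(\xi,\xi)=\sigma_{l-1}(M|\xi),\\
E_l(M)M=\sigma_l(M)I-E_{l+1}(M).
\end{gathered}
\end{equation}
Let $\Gamma_k$ be the set of symmetric matrices with $\sigma_1,\dots,\sigma_k\ge0$. It is a closed convex cone containing the positive semidefinite matrices \cite{CNS}. For $\lambda\in\R^m$ and a set $A$ of indices, $\lambda|A$ denotes $\lambda$ with those entries deleted. The next lemma holds for matrices of any size $m>k$.

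\begin{lemma}\label{lem cone}
Let $S\in\Gamma_k$ have eigenvalues $\lambda_1\ge\dots\ge\lambda_m$, let $0\le l<k$ and let $|\xi|=1$. Then
\begin{enumerate}
\item[(a)] $S|\xi\in\Gamma_{k-1}$;
\item[(b)] $\sigma_l(\lambda|i)\ge c(m)\,\sigma_l(\lambda)$ for $i>l$, where $c(m)>0$;
\item[(c)] $\sigma_l(S|\xi)\le b_l\,\sigma_l(S)$, where $b_l=\frac{k(m-l)}{m(k-l)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the ellipticity of $\sigma_1,\dots,\sigma_k$ on $\Gamma_k$ \cite{CNS}. Part (b) is the inequality of Lin and Trudinger \cite{LT}. Part (c) is from \cite{TW2}, and we recall the argument. We may assume that $l\ge1$ and that $S$ is in the interior of $\Gamma_k$. By \eqref{newton} we may also assume that $\xi$ is the $i$th eigenvector. Put $\sigma_j'=\sigma_j(\lambda|i)$. The condition $\sigma_k\ge0$ and Newton's inequalities give
$$-\lambda_i\le\frac{\sigma_k'}{\sigma_{k-1}'}\le\frac{l(m-k)}{k(m-l)}\,\frac{\sigma_l'}{\sigma_{l-1}'}.$$
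Hence $\sigma_l=\sigma_l'+\lambda_i\sigma_{l-1}'\ge\sigma_l'/b_l$.
\end{proof}

In an orthonormal eigenbasis of $S$ we have, for every matrix $N$,
\begin{equation}\label{expansion}
\sigma_l(S+N)=\sum_{|A|\le l}\det(N_A)\,\sigma_{l-|A|}(\lambda|A),
\end{equation}
where $N_A$ is the principal submatrix indexed by $A$. If $S\in\Gamma_l$, then
\begin{equation}\label{deleted}
0\le\sigma_{l-|A|}(\lambda|A)\le C\sigma_{l-|A|}(S).
\end{equation}
Indeed, these numbers are nonnegative by (a), and their sum over all $A$ of a given size is a multiple of $\sigma_{l-|A|}(S)$. A real skew-symmetric matrix has nonnegative determinant. Consequently,
\begin{equation}\label{positive}
a\mapsto\sigma_l(S+aN)\ \text{ is even and has nonnegative coefficients if $S\in\Gamma_l$, $N^T=-N$.}
\end{equation}

\begin{definition}\label{def convex}
A locally integrable subharmonic function $u$ on an open set $\Omega\subset\Hn$ is $k$-convex if $\sum_{i,j}a_{ij}X_iX_ju\ge0$ as a distribution for every symmetric matrix $(a_{ij})$ in the dual cone of $\Gamma_k$.
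\end{definition}

For smooth $u$ this means that $S\in\Gamma_k$ everywhere. The class is closed under $L^1_{loc}$ limits. Averaging left translates against a smooth approximate identity shows that each $k$-convex function is locally an $L^1$ limit of smooth ones.

We need one result from the Euclidean theory.

\begin{theorem}[\cite{L,T1,TW1}]\label{thm euclid}
Let $k\le m/2$, and let $v$ be $k$-convex on a ball $D\subset\R^m$ with vanishing $k$-Hessian measure. Then $v$ is locally Lipschitz, and $|Dv|\le C_{K,D}\|v\|_{L^1(D)}$ on each compact set $K\subset D$.
\end{theorem}

Here the Hessian measure is the weak limit of $\sigma_k(D^2v_\varepsilon)$, where $v_\varepsilon$ are mollifications of $v$. Labutin's estimate with $\mu=0$ is a Harnack inequality, which gives local bounds and continuity. The gradient bound for continuous solutions is in \cite{T1,TW1}.

\medskip
\noindent{\bf Notation:} From now on $2\le k\le n$. Constants may depend on $n$, $k$, and on any exponents, sets and cut-off functions that have been fixed, but never on the $k$-convex functions involved. The symbols $\lesssim$ and $\approx$ denote one-sided and two-sided inequalities with such constants.

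\section{Divergence structure of $F_k$ and integral estimates}

Write
$$\sigma_l(S+aJ)=\sum_\nu a^\nu\sigma_{l,\nu}(S),\qquad E_l(S+aJ)=\sum_\nu a^\nu E_{l,\nu}(S).$$
Transposition shows that $\sigma_{l,\nu}=0$ for odd $\nu$ and that $E_{l,\nu}^T=(-1)^\nu E_{l,\nu}$. Put
$$F_l=\sum_\nu(\nu+1)\tau^\nu\sigma_{l,\nu},\qquad G_l=\sum_\nu\gamma_\nu\tau^\nu E_{l,\nu},\qquad
\gamma_\nu=\begin{cases}\nu+1,&\nu\text{ even},\\ \nu+2,&\nu\text{ odd}.\end{cases}$$
This agrees with \eqref{Fk}. We have $F_0=1$, and we set $F_{-1}=0$. The divergence structure of these operators is the basis of \cite{GM,GT,TZ}. We derive it in the form that we need.

\begin{lemma}\label{lem div}
Let $u,\phi$ be smooth, let $\psi\in C^1_c$, let $1\le l\le k$ and write $G_l=G_l[u]$. Then $\frac d{ds}\big|_{s=0}F_l[u+s\phi]=\tr(G_l\nabla^2\phi)$. In particular $\tr(G_l\nabla^2u)=lF_l$. Moreover,
\begin{equation}\label{parts}
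\int\psi\,\tr(G_l\nabla^2\phi)=-\int G_l(\nabla\phi,\nabla\psi)
\end{equation}
and
\begin{equation}\label{product}
G_l\nabla^2u=F_l\,I-G_{l+1}-2\sum_{\nu\ \mathrm{even}}\tau^{\nu+1}E_{l,\nu}J .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{newton}, the derivative of $F_l$ with respect to $S$ is the symmetric part of $G_l$. Also $\nu\sigma_{l,\nu}=\tr(E_{l,\nu-1}J)$, and $\gamma_{\nu-1}=\nu+1$ for even $\nu$. Thus $\partial_\tau F_l=\tr(G_lJ)$, and the first assertion follows.

For a matrix field $E$, put $(\dv E)_j=\sum_iX_iE_{ji}$. Identity \eqref{parts} will follow from $\dv G_l=0$. The commutation relations give
$$X_iS_{pq}-X_pS_{iq}=2J_{ip}X_q\tau-J_{pq}X_i\tau+J_{iq}X_p\tau .$$
Fix constants $s$ and $a\neq0$, and put $M=sI+S+aJ$. Where $M$ is invertible, write $N=M^{-1}$ and $E=\operatorname{adj}M=(\det M)N$. Then
\begin{align*}
(\dv E)_j&=\det M\sum_{i,p,q}N_{ji}N_{qp}(X_iS_{pq}-X_pS_{iq})\\
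&=\det M\,\Big(\big[2NJN^T-\tr(NJ)N+NJN\big]\nabla\tau\Big)_j .
\end{align*}
Since $N^T-N=2aNJN^T$, this says that
$$\dv E=\big[a^{-1}(E^T-E)-\partial_aE\big]\nabla\tau .$$
Both sides are polynomials in $s$ and $a$. Comparing coefficients, we find that $\dv E_{l,\nu}=-c_\nu E_{l,\nu+1}\nabla\tau$, where $c_\nu=\nu+3$ for even $\nu$ and $c_\nu=\nu+1$ for odd $\nu$. In both cases $c_\nu\gamma_\nu=(\nu+1)\gamma_{\nu+1}$. Hence $\dv G_l=0$.

Finally, \eqref{newton} gives $E_{l,\nu}S+E_{l,\nu-1}J=\sigma_{l,\nu}I-E_{l+1,\nu}$. Multiply by $\gamma_\nu\tau^\nu$ and sum. Since $\gamma_\nu-\gamma_{\nu-1}$ is $2$ for odd $\nu$ and $0$ for even $\nu$, we obtain \eqref{product}.
\end{proof}

\begin{lemma}\label{lem algebra}
Let $S\in\Gamma_k$, $\tau\in\R$, $1\le l\le k$ and $\xi,\xi'\in\R^m$.
\begin{enumerate}
\item[(i)] $F_l\approx\sum_{\nu\le l,\ \nu\ \mathrm{even}}\tau^\nu\sigma_{l-\nu}(S)$. In particular $0\le\tau^2F_{l-2}\lesssim F_l$.
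\item[(ii)] $|E_{l,\nu}|\lesssim\sigma_{l-1-\nu}(S)$ for $\nu<l$, and $|G_l|\lesssim F_{l-1}+(F_lF_{l-2})^{1/2}$.
\item[(iii)] $G_l(\xi,\xi)\ge0$. If $l<k$, then $G_{l+1}(\xi,\xi)\le b_lF_l|\xi|^2$.
\item[(iv)] $|G_k(\xi,\xi')-G_k(\xi',\xi)|^2\lesssim F_k\,G_{k-1}(\xi,\xi)\,|\xi'|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The upper bound follows from \eqref{expansion} and \eqref{deleted}. For the lower bound, fix an even $\nu\le l$ and put $r=l-\nu$. Order the eigenvalues decreasingly, and let $V$ be the span of the last $m-r$ eigenvectors. If $A\subset\{r+1,\dots,m\}$ has $\nu$ elements, then repeated use of Lemma \ref{lem cone}(a),(b) gives $\sigma_r(\lambda|A)\gtrsim\sigma_r(S)$. Therefore
$$\sigma_{l,\nu}(S)\gtrsim\sigma_\nu(J_V)\,\sigma_r(S),$$
where $J_V$ is the compression of $J$ to $V$. The space $V\cap JV$ is $J$-invariant, and its dimension is at least $2n-2r\ge\nu$. Thus the skew-symmetric map $J_V$ has at least $\nu/2$ pairs of eigenvalues $\pm\sqrt{-1}$, and $\sigma_\nu(J_V)\ge1$.

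(ii) Differentiate \eqref{expansion} with respect to $N$ at $N=aJ$. The coefficient of $a^\nu$ comes from the sets with $|A|=\nu+1$, so \eqref{deleted} bounds $E_{l,\nu}$. By (i),
$$|G_l|\lesssim F_{l-1}+|\tau|F_{l-2}\lesssim F_{l-1}+(F_lF_{l-2})^{1/2}.$$

(iii) Let $|\xi|=1$. The number $E_{l,\nu}(\xi,\xi)$ is the coefficient of $a^\nu$ in $\sigma_{l-1}((S+aJ)|\xi)$. So the first claim follows from Lemma \ref{lem cone}(a) and \eqref{positive}. For the second, let $L$ be the identity on $\xi^\perp$ and let $L\xi=\rho\xi$, where $1-\rho^{-2}=1/b_l$. For every matrix $M$,
$$\sigma_j(LML)=\rho^2\big[\sigma_j(M)-b_l^{-1}\sigma_j(M|\xi)\big].$$
Since $b_j\le b_l$ for $j\le l$, Lemma \ref{lem cone}(c) shows that $LSL\in\Gamma_l$. Apply \eqref{positive} to $LSL$ and $LJL$. It follows that $b_l\sigma_{l,\nu}\ge E_{l+1,\nu}(\xi,\xi)$ for every $\nu$, which gives the claim.

(iv) We may take $\xi,\xi'$ orthonormal. Let $M=S+aJ$ with $|a|\le|\tau|$, let $N=\xi'\xi^T-\xi\xi'^T$, and let $M'$ be the compression of $M$ to $\{\xi,\xi'\}^\perp$. By \eqref{positive}, the quadratic polynomial
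$$\sigma_k(M+sN)=\sigma_k(M)+s\big[E_k(M)(\xi,\xi')-E_k(M)(\xi',\xi)\big]+s^2\sigma_{k-2}(M')$$
is nonnegative for all real $s$. As $\xi'$ runs through an orthonormal basis of $\xi^\perp$, the nonnegative numbers $\sigma_{k-2}(M')$ add up to $(m-k+1)\sigma_{k-2}(M|\xi)$. The discriminant inequality thus gives
$$|E_k(M)(\xi,\xi')-E_k(M)(\xi',\xi)|^2\lesssim\sigma_k(M)\,\sigma_{k-2}(M|\xi)\le F_k\,G_{k-1}(\xi,\xi).$$
The difference on the left is a polynomial in $a$ of degree less than $k$. At $a=\tau$, each of its monomials is bounded by a constant times its maximum modulus on $|a|\le|\tau|$. This proves (iv).
\end{proof}

The next two propositions follow the scheme of \cite{TW2}, with additional terms caused by $\tau$. Fix $\kappa$ such that
$$1<\kappa<\frac{m-1}{m-k}.$$

\begin{proposition}\label{prop estimate}
Let $u$ be smooth and $k$-convex on $\Omega$ with $\|u\|_{L^1(\Omega)}\le1$, and put $\Lambda=1+|u|+|\nabla u|$. For each compact $K\subset\Omega$,
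$$\int_K\Lambda^{\kappa(k-l)}F_l[u]\le C,\qquad 0\le l\le k .$$
\end{proposition}

\begin{proof}
Fix a neighbourhood $U\Subset\Omega$ of $K$. Subtracting a bounded constant, we may assume that $w=-u\ge1$ on $U$. Below, $\eta\in C_c^\infty(U)$ and $0\le\eta\le1$. For $1\le l<k$ and $|\xi|=1$, formula \eqref{product} and Lemma \ref{lem algebra} give
\begin{equation}\label{pointwise}
\langle\xi,G_l\nabla^2u\,\xi\rangle\ge-\frac{l(m-k)}{m(k-l)}F_l-C(F_{l+1}F_{l-1})^{1/2}.
\end{equation}
For $l=1$ the last term is absent, since $\langle\xi,J\xi\rangle=0$.

We begin with $l=0$. Put $p=1+k(m-1)/(m-k)$. By \eqref{pointwise} with $l=1$,
$$\sum_iX_i(|\nabla w|^{p-2}X_iw)\le0 .$$
Test this with $\eta^pw^{-\delta}$, where $\delta>0$ is small. For $f=w^{(p-1-\delta)/p}$ we get $\|\eta\nabla f\|_p\lesssim\|f\nabla\eta\|_p$. Replace $\eta$ by $\eta^N$, and put $p_1=pQ/(Q-1)$. For large $N$, the Sobolev and H\"older inequalities give
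$$\|\eta^Nf\|_{p_1}\lesssim\|\eta^{N-1}f\|_p\lesssim\|\eta^Nf\|_{p_1}^{1-1/N}\|f\|_{L^1(U)}^{1/N}.$$
As $f\le w$, the functions $w^{p-1-\delta}$ and $w^{-1-\delta}|\nabla w|^p$ are bounded in $L^1_{loc}(U)$. Let $r=\kappa k$, so that $r<p-1$. Young's inequality gives
$$|\nabla w|^r\le w^{-1-\delta}|\nabla w|^p+w^{(1+\delta)r/(p-r)}.$$
For small $\delta$, both $r$ and the last exponent are at most $p-1-\delta$. Hence $\Lambda^{\kappa k}$ is bounded in $L^1_{loc}(U)$.

Now take $\eta=1$ on $K$, and put $I_l=\int\eta^{l+1}\Lambda^{\kappa(k-l)}F_l$, with $I_{-1}=0$. Let $1\le l\le k$ and $q=\kappa(k-l)$. Use \eqref{parts} with $\phi=u$ and $\psi=\eta^{l+1}w^q$, and then Lemma \ref{lem algebra}(ii). This gives
\begin{equation}\label{wq}
\int\eta^{l+1}w^qF_l\lesssim\int\eta^l\Lambda^{q+1}|G_l|\lesssim I_{l-1}+(I_lI_{l-2})^{1/2}.
\end{equation}
If $l<k$, we also take $\psi=\eta^{l+1}|\nabla u|^q$. With $\xi=\nabla u/|\nabla u|$ we get
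$$\int\eta^{l+1}|\nabla u|^q\big(lF_l+q\langle\xi,G_l\nabla^2u\,\xi\rangle\big)\lesssim\int\eta^l\Lambda^{q+1}|G_l| .$$
Since $\kappa(m-k)<m$, this inequality, \eqref{pointwise} and \eqref{wq} yield
$$I_l\lesssim I_{l-1}+(I_lI_{l-2})^{1/2}+(I_{l+1}I_{l-1})^{1/2},\qquad 1\le l<k .$$
Put $\Sigma_l=I_0+\dots+I_l$. By \eqref{wq} with $l=k$, we have $\Sigma_k\lesssim\Sigma_{k-1}$. If $\Sigma_{l+1}\lesssim\Sigma_l$, then the last display gives $\Sigma_l\lesssim(\Sigma_l\Sigma_{l-1})^{1/2}$, so $\Sigma_l\lesssim\Sigma_{l-1}$. By downward induction, $\Sigma_k\lesssim I_0\lesssim1$.
\end{proof}

\begin{proposition}\label{prop limit}
Let $u_j$ and $v_j$ be smooth $k$-convex functions on $\Omega$ with the same limit in $L^1_{loc}$. Then $F_k[u_j]-F_k[v_j]\to0$ in the sense of distributions.
\end{proposition}

\begin{proof}
We suppress the index $j$; all limits are taken as $j\to\infty$. Put $\zeta=u-v$, $w_s=v+s\zeta$ for $0\le s\le1$, and
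$$\Lambda=1+|u|+|v|+|\nabla u|+|\nabla v|,\qquad \bar F_l=\max_sF_l[w_s].$$
Let $q\ge0$ be fixed. If $a(s)$ is an affine vector function and $P(s)\ge0$ is a polynomial of degree at most $k$ on $[0,1]$, then
$$\max|a|^q\,\max P\lesssim\int_0^1|a(s)|^qP(s)\,ds,$$
by homogeneity and compactness in finite dimensions. We apply this with $a(s)=(1,w_s,\nabla w_s)$ and $P(s)=F_l[w_s]$. It follows that $\bar F_l\lesssim\int_0^1F_l[w_s]\,ds$ and, by Proposition \ref{prop estimate}, that
\begin{equation}\label{mixed}
\int_K\Lambda^{\kappa(k-l)}\bar F_l=O(1),\qquad 0\le l\le k,
\end{equation}
for each compact $K\subset\Omega$.

We claim that, for all such $K$ and all $\delta>0$,
\begin{equation}\label{inmeasure}
\int_{K\cap\{|\zeta|>\delta\}}\Lambda^{k-l}\bar F_l\to0,\qquad 0\le l<k .
\end{equation}
By \eqref{mixed} and H\"older's inequality, it suffices to prove this without the factor $\Lambda^{k-l}$. For $l=0$ it is then convergence in measure. Let $1\le l<k$, and assume the claim for smaller indices. Choose a cut-off function $\chi\ge0$ equal to $1$ on $K$. Choose a smooth $h:\R\to[0,1]$ which vanishes on $[-\delta/2,\delta/2]$ and equals $1$ outside $[-\delta,\delta]$. By \eqref{parts} and Lemma \ref{lem algebra}(ii),
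$$\int\chi\,h(\zeta)F_l[w_s]\lesssim\int_{\operatorname{supp}\chi\cap\{|\zeta|>\delta/2\}}\Big(\Lambda^2\bar F_{l-1}+(\Lambda\bar F_l)^{1/2}(\Lambda^3\bar F_{l-2})^{1/2}\Big).$$
The right side tends to $0$ by \eqref{mixed} and the induction hypothesis. Integrating in $s$ proves \eqref{inmeasure}.

Since $|\zeta|\le\Lambda$, we deduce from \eqref{mixed} and \eqref{inmeasure} that
\begin{equation}\label{small1}
\int_K|\zeta|\Lambda^{k-l-1}\bar F_l\to0,\qquad 0\le l<k .
\end{equation}
By Lemma \ref{lem algebra}(ii),
$$|\zeta|\Lambda^{k-l}|G_l[w_s]|\lesssim|\zeta|\Lambda^{k-l}\bar F_{l-1}+(\Lambda^{k-l}\bar F_l)^{1/2}\big(|\zeta|\Lambda^{k-l+1}\bar F_{l-2}\big)^{1/2}.$$
Hence the matrices $\bar G_l=\int_0^1G_l[w_s]\,ds$ satisfy
\begin{equation}\label{small2}
\int_K|\zeta|\Lambda^{k-l}|\bar G_l|\to0,\qquad 1\le l\le k .
\end{equation}
Lemma \ref{lem div} gives $F_l[u]-F_l[v]=\tr(\bar G_l\nabla^2\zeta)$. So \eqref{parts}, \eqref{small1} and \eqref{small2} show that
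\begin{equation}\label{energy}
\int\chi\,\bar G_{k-1}(\nabla\zeta,\nabla\zeta)=-\int\chi\zeta\big(F_{k-1}[u]-F_{k-1}[v]\big)-\int\zeta\,\bar G_{k-1}(\nabla\zeta,\nabla\chi)\to0 .
\end{equation}
Finally, let $\eta$ be a test function supported in $K$. Using \eqref{parts} twice, we get
$$\int\eta\big(F_k[u]-F_k[v]\big)=\int\zeta\,\tr(\bar G_k\nabla^2\eta)+\int\big[\bar G_k(\nabla\eta,\nabla\zeta)-\bar G_k(\nabla\zeta,\nabla\eta)\big].$$
The first integral on the right tends to $0$ by \eqref{small2}. By Lemma \ref{lem algebra}(iv), the second is at most
$$C\Big(\int_K\bar F_k\Big)^{1/2}\Big(\int_K\bar G_{k-1}(\nabla\zeta,\nabla\zeta)\Big)^{1/2}$$
in absolute value. This tends to $0$ by \eqref{mixed} and \eqref{energy}.
\end{proof}

The two propositions justify the following definition. For continuous functions it gives the measure of \cite{TZ}.

\begin{definition}\label{def measure}
The Hessian measure $\mu_k[u]$ of a $k$-convex function $u$ is, locally, the weak limit of $F_k[u_j]\,dg$, where $u_j$ are smooth $k$-convex functions converging to $u$ in $L^1$.
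\end{definition}

By a diagonal argument, $\mu_k[u_j]\to\mu_k[u]$ weakly whenever $k$-convex functions $u_j$ converge to $u$ in $L^1_{loc}$. We record three consequences of Proposition \ref{prop estimate} for general $k$-convex functions. The case $l=0$ shows that families bounded in $L^1$ are precompact in $L^1_{loc}$. The case $l=2$ gives
\begin{equation}\label{tauL2}
\|Tu\|_{L^2(K)}\lesssim\|u\|_{L^1(\Omega)} .
\end{equation}
The case $l=k$, after translation and dilation, gives
\begin{equation}\label{mass}
\Big(\frac{\mu_k[u](B(g,r))}{r^{Q-2k}}\Big)^{1/k}\le\frac{C(n,k)}{|B(g,2r)|}\int_{B(g,2r)}|u-c|,\qquad c\in\R .
\end{equation}

\section{The homogeneous equation and proof of Theorem \ref{thm0}}

Our first goal is to bound $Tu$ when $\mu_k[u]=0$. For odd $k$, the operator $F_k$ controls the product $(Tu)^{k-1}\Delta u$ but not $|Tu|^k$. We exploit this product on the planes spanned by $X_i$ and $T$, by means of the following lemma.

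\begin{lemma}\label{lem plane}
Let $f_j(x,t)$ be smooth functions on $[0,1]^2$ which are bounded in $W^{1,2}$ and converge to $f$ in $L^1$. Suppose that
$$\iint|\partial_tf_j|\,|\partial_x^2f_j|\,dx\,dt\to0 .$$
Then for almost every $t$ there are $0\le a\le b\le1$ such that $\partial_tf(\cdot,t)$ is affine on $(0,a)$, zero on $(a,b)$ and affine on $(b,1)$.
\end{lemma}

\begin{proof}
For $\eta\in C_c^\infty(0,1)$ we have
$$\frac d{dt}\int\eta\,(\partial_xf_j)^2dx=-2\int\partial_tf_j\,(\eta\,\partial_x^2f_j+\eta'\partial_xf_j)\,dx ,$$
and the right side is bounded in $L^1(dt)$. Thus $f_j(\cdot,t)$ is bounded in $W^{1,2}_{loc}(0,1)$, uniformly in $j$ and $t$. Also $\|f_j(\cdot,t)-f_j(\cdot,t')\|_2\le C|t-t'|^{1/2}$. These bounds imply local equicontinuity. So we may take $f$ continuous, and $f_j\to f$ locally uniformly in $(0,1)^2$.

Fix a compact interval $I\subset(0,1)$. Put
$$M(c,t)=\max_{x\in I}\big(f(x,t)-cx\big),$$
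and define $M_j$ in the same way from $f_j$. Let $O$ be the open set of pairs $(c,t)$ for which the maximum is not attained at an endpoint of $I$. Let $K\subset O$ be compact and let $j$ be large. For almost every $(c,t)\in K$, the locally Lipschitz function $M_j$ is differentiable, and a maximiser $x$ satisfies
$$\partial_xf_j(x,t)=c,\qquad \partial_tM_j(c,t)=\partial_tf_j(x,t).$$
The area formula for the maps $x\mapsto\partial_xf_j(x,t)$ gives
$$\iint_K|\partial_tM_j|\,dc\,dt\le\iint|\partial_tf_j|\,|\partial_x^2f_j|\,dx\,dt\to0 .$$
Hence $M$ is locally independent of $t$ on $O$.

Call a point $x$ \emph{fixed} on an open interval $U$ if $f(x,\cdot)$ is constant on $U$. We make the following claim. Suppose that $f(\cdot,t_0)$ is not affine on $I$. Then some interior point of $I$ is fixed on an interval $U\ni t_0$. If both endpoints of $I$ are fixed on a given interval containing $t_0$, then $U$ can be taken to be that interval.

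To prove this, change the sign of $f$ if necessary so that $f(\cdot,t_0)$ lies above its chord somewhere on $I$. Let $c_0$ be the slope of the chord. Then $(c_0,t_0)\in O$, so $M(c,t)=M(c,t_0)$ for $c$ near $c_0$ and $t$ in some interval $U\ni t_0$. If the endpoints of $I$ are fixed on a given $U$, then for each such $c$ the set $\{t\in U:M(c,t)=M(c,t_0)\}$ is open and closed in $U$, so it equals $U$. Now choose $c$ near $c_0$ at which the convex function $M(\cdot,t_0)$ is differentiable. For every $t\in U$, the only maximiser is the interior point $x=-\partial_cM(c,t_0)$. At this point $f(x,t)=M(c,t_0)+cx$, which proves the claim.

It follows that the points fixed on a given $U$ form an interval. Otherwise, since they form a closed subset of $(0,1)$, there would be an interval $I$ whose endpoints are fixed and whose interior points are not. By the claim, $f(\cdot,t)$ would be affine on $I$ for all $t\in U$. But then every point of $I$ would be fixed.

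Let $(0,a(t))$ and $(b(t),1)$ be the largest intervals of these forms, possibly empty, on which $f(\cdot,t)$ is affine. If they overlap, then $f(\cdot,t)$ is affine and we put $a(t)=b(t)=1$. Suppose that $a(t_0)<x<b(t_0)$. By the claim, there are points on both sides of $x$ which are fixed near $t_0$. Therefore $\partial_tf=0$ near $(x,t_0)$.

It remains to consider the two outer intervals. Let $x_0$ be rational and let $\varphi\in C_c^\infty(0,x_0)$. The absolutely continuous function $t\mapsto\int f\varphi''\,dx$ vanishes on $\{t:a(t)>x_0\}$, so its derivative vanishes almost everywhere on that set. Using a countable dense family of such $\varphi$, we see that $\partial_tf(\cdot,t)$ is affine on $(0,a(t))$ for almost every $t$. The interval $(b(t),1)$ is treated in the same way.
\end{proof}

\begin{proposition}\label{prop vertical}
If $u$ is $k$-convex on $B_1$ and $\mu_k[u]=0$, then
$$\|Tu\|_{L^Q(B_{1/2})}\lesssim\|u\|_{L^1(B_1)} .$$
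\end{proposition}

\begin{proof}
Let $u_j$ be smooth $k$-convex approximations of $u$. Since $F_k[u_j]\ge0$, we have $F_k[u_j]\to0$ in $L^1_{loc}$. If $k$ is even, then $|Tu_j|^k\lesssim F_k[u_j]$ by Lemma \ref{lem algebra}(i), and so $Tu=0$.

Let $k$ be odd. The same lemma gives $|Tu_j|^{k-1}\Delta u_j\lesssim F_k[u_j]$, while $\Delta u_j$ is bounded in $L^1_{loc}$. The condition $\sigma_2(S)\ge0$ says that $\tr(S^2)\le(\tr S)^2$, so $|X_i^2u_j|\le\Delta u_j$. By H\"older's inequality,
\begin{equation}\label{productzero}
|Tu_j|\,|X_i^2u_j|\to0\quad\text{in }L^1_{loc},\qquad 1\le i\le m .
\end{equation}

Fix $i$ and $g\in B_1$, and use the coordinates
$$(z',x,t)\mapsto g\circ(z',t)\circ(xe_i,0),\qquad z'\perp e_i .$$
They preserve Lebesgue measure, and in them $X_i=\partial_x$ and $T=\partial_t$. Consider a small box $|z'|,|x|,|t|\le\delta$. Along a subsequence, both $u_j\to u$ and \eqref{productzero} hold in $L^1$ on almost every square $z'=\mathrm{const}$. By Proposition \ref{prop estimate}, the functions $u_j$, $X_iu_j$ and $Tu_j$ are bounded in $L^2$ on the box. By Fatou's lemma, on almost every square a further subsequence is bounded in $W^{1,2}$. Thus Lemma \ref{lem plane} applies, after rescaling, on almost every square.

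On almost every segment $|x|<\delta$, therefore, $Tu$ is affine on two end intervals and zero between them. An end interval which meets $|x|<\delta/2$ has length at least $\delta/2$. Also, for $q\ge1$, the function $|Tu|^q$ has at most five intervals of monotonicity. Hence
$$\operatorname*{Var}_{|x|<\delta/2}|Tu|^q\lesssim\sup_{|x|<\delta/2}|Tu|^q\lesssim\int_{-\delta}^\delta|Tu|^q\,dx .$$

Let $U''\Subset U'\Subset U\Subset B_1$, and suppose that $Tu\in L^q(U)$. Cover $U'$ by finitely many half-size boxes whose full boxes lie in $U$, and integrate the last estimate in $z'$ and $t$. We find that each $X_i|Tu|^q$ is a measure on $U'$, of mass at most $C\int_U|Tu|^q$. Applying \eqref{sobolev} to $|Tu|^q$ times a cut-off function gives
$$\|Tu\|_{L^{qQ/(Q-1)}(U'')}\lesssim\|Tu\|_{L^q(U)} .$$
Starting from \eqref{tauL2}, finitely many such steps prove the proposition.
\end{proof}

We shall use the next compactness argument twice. Write $\omega_u(r)$ for the mean oscillation of $u$ on $B_r$, and put
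$$D_1(u)=\mu_k[u](B_1)^{1/k}+\|Tu\|_{L^1(B_1)},\qquad D_2(u)=\mu_k[u](B_1)^{1/k}.$$
In the rest of this section, $u$ denotes an integrable $k$-convex function on $B_1$.

\begin{lemma}\label{lem compact}
Let $D$ be $D_1$ or $D_2$, and let $0<\alpha<\beta$. Suppose that $\omega_u(r)\le C_0r^\beta\omega_u(1)$ for $0<r\le1$ whenever $D(u)=0$. Then there are $\theta\in(0,1/2]$ and $C$ such that, for all $u$,
$$\omega_u(\theta)\le\theta^\alpha\omega_u(1)+C\,D(u).$$
\end{lemma}

\begin{proof}
Choose $\theta\le1/2$ with $2C_0\theta^\beta<\theta^\alpha$. If no constant $C$ works, there are functions $u_j$ with
$$\omega_{u_j}(\theta)>\theta^\alpha\omega_{u_j}(1)+jD(u_j).$$
Normalise them so that they have mean zero on $B_1$ and $\omega_{u_j}(1)=1$. Then $\omega_{u_j}(\theta)\le2\theta^{-Q}$, so $D(u_j)\to0$. A subsequence converges in $L^1_{loc}(B_1)$ to a $k$-convex function $u$, with $\omega_u(1)\le2$ and $\omega_u(\theta)\ge\theta^\alpha$. Both $\mu_k[u_j]$ and $Tu_j$ pass to the limit as distributions, so $D(u)=0$. The hypothesis now gives $\omega_u(\theta)\le2C_0\theta^\beta<\theta^\alpha$, which is impossible.
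\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0}]
Fix $\beta\in(\alpha,1)$. First suppose that $D_1(u)=0$. On a fixed cylinder $\{|z|<\delta,\ |t|<\delta\}\subset B_1$ we then have $u(z,t)=v(z)$, and $\nabla^2u=D^2v$. Thus $v$ is $k$-convex in the Euclidean sense. Its Euclidean mollifications $v_\varepsilon$ are also $k$-convex as functions on $\Hn$, and
$$\sigma_k(D^2v_\varepsilon)=F_k[v_\varepsilon]\to\mu_k[u]=0$$
weakly. Theorem \ref{thm euclid}, applied to $v-u_{B_1}$, gives $\omega_u(r)\lesssim r\,\omega_u(1)$. So Lemma \ref{lem compact} applies to $D_1$, with the exponents $\beta<1$. Let $\theta_1$ be the number that it provides.

Next suppose only that $D_2(u)=0$. We apply the estimate just obtained to dilates of $u$. For $r\le1/2$ this gives
$$\omega_u(\theta_1r)\le\theta_1^\beta\omega_u(r)+Cr^{2-Q}\|Tu\|_{L^1(B_r)}\le\theta_1^\beta\omega_u(r)+Cr\,\omega_u(1).$$
In the last step we used H\"older's inequality and Proposition \ref{prop vertical} for $u-u_{B_1}$. Since $\beta<1$, iteration yields $\omega_u(r)\lesssim r^\beta\omega_u(1)$ for all $r\le1$.

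Lemma \ref{lem compact} now applies to $D_2$, with the exponents $\alpha<\beta$. This proves the theorem on $B_1$. The general case follows by left translation and dilation.
\end{proof}

\section{Pointwise estimates and proof of Theorem \ref{thm1}}

Throughout this section we write
$$A(r)=\Big(\frac{\mu(B(g,r))}{r^{Q-2k}}\Big)^{1/k}.$$
Note that $A(r)\lesssim A(r')$ whenever $r\le r'\le2r$.

\begin{proof}[Proof of Theorem \ref{thm1}]
We start with the upper bound. Take $\theta$ from Theorem \ref{thm0} with $\alpha=1/2$, and put $r_j=\theta^jR/2$ and $\omega_j=\omega_u(g,r_j)$. Then
$$\omega_{j+1}\le\theta^{1/2}\omega_j+CA(r_j).$$
The intervals $(r_j,2r_j)$ are disjoint and lie in $(0,R)$. Summing in $j$, we obtain
$$\sum_{j\ge0}\omega_j\lesssim\omega_0+\sum_{j\ge0}A(r_j)\lesssim\omega_0+W_k^\mu(g,R).$$
The means of $u$ over $B(g,r_j)$ and $B(g,r_{j+1})$ differ by at most $\theta^{-Q}\omega_j$. Since $u$ is upper semicontinuous,
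$$-u(g)\le\liminf_{j\to\infty}\big(-u_{B(g,r_j)}\big)\lesssim\frac1{|B(g,R)|}\int_{B(g,R)}|u|+W_k^\mu(g,R).$$
The upper bound now follows from \eqref{harnack}.

For the lower bound we use the usual telescoping argument, as in \cite{L,TW3}. Put $M(r)=\sup_{B(g,r)}u$. For $r\le R$, apply \eqref{mass} with $c=M(4r)$, and then \eqref{harnack} to $u-M(4r)$. This gives
$$A(r)\lesssim M(4r)-M(2r).$$
Since $u(g)\le M(r)\le0$, we conclude that
$$W_k^\mu(g,R)\lesssim\sum_{j\ge0}A(2^{-j}R)\lesssim M(4R)-\lim_{r\to0}M(r)\le-u(g).$$
This finishes the proof of Theorem \ref{thm1}.
\end{proof}

\section{Application: H\"older continuity, polar sets and proof of Theorem \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm2}]
Write $\mu=\mu_k[u]$.

(i) If $u$ is locally $\alpha$-H\"older continuous, the bound for $\mu$ follows from \eqref{mass} with $c=u(g)$. Conversely, assume this bound, and apply Theorem \ref{thm0} with an exponent $\alpha'\in(\alpha,1)$. For small $r$ we get
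$$\omega_u(g,\theta r)\le\theta^{\alpha'}\omega_u(g,r)+O(r^\alpha),$$
locally uniformly in $g$. Iteration gives $\omega_u(g,r)=O(r^\alpha)$, again locally uniformly. By Campanato's criterion \cite{MS}, $u$ agrees almost everywhere with a locally $\alpha$-H\"older continuous function. The two functions agree everywhere, because $u$ is the limit of its weighted means.

(ii) Let $s>Q-2k$. If $\limsup_{r\to0}r^{-s}\mu(B(g,r))<\infty$, then $W_k^\mu(g,R)<\infty$ for small $R$. Theorem \ref{thm1}, applied to $u$ minus a constant, shows that $u(g)>-\infty$. By the Vitali covering lemma, the set where this upper limit is infinite has $s$-dimensional Hausdorff measure zero. Hence $\{u=-\infty\}$ has dimension at most $Q-2k$.

For sharpness, put $z'=(z_1,\dots,z_{2k})$ and $u(z,t)=\log|z'|$. The vector
$$(-1,\underbrace{1,\dots,1}_{2k-1},0,\dots,0)$$
has $\sigma_l=\binom{2k-1}l-\binom{2k-1}{l-1}\ge0$ for $l\le k$. Up to a positive factor, the eigenvalues of the Hessian of $\frac12\log(|z'|^2+\varepsilon)$ are obtained from this vector by increasing its first entry. These functions are therefore $k$-convex, and so is their limit $u$. The set $\{u=-\infty\}=\{z'=0\}$ is a homogeneous subgroup with $2n-2k$ horizontal directions and one vertical direction. Its Hausdorff dimension is $2n-2k+2=Q-2k$.
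\end{proof}

\end{document}
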